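\documentclass{amsart}
\usepackage{amssymb,mathtools,thmtools,thm-restate,enumitem,hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gtop}{\geq_{\mathrm{top}}}
\newcommand{\ngtop}{\not\geq_{\mathrm{top}}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Homotopy ribbon concordance and $\rho$-invariants]
{Homotopy ribbon concordance, Cheeger--Gromov invariants,\\ and partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Cheeger--Gromov $\rho$-invariants to obstruct homotopy ribbon concordances between knots in twist families. We then fix any knot $K$ and any Seifert form of $K$ of positive rank. We realize every countable partially ordered set in which each element has finitely many predecessors, under both ribbon and homotopy ribbon concordance, by hyperbolic knots that are ribbon concordant to $K$ and have the given Seifert form. The case of an infinite antichain removes the hypothesis on the Alexander polynomial from a theorem of Friedl, Kitayama, Lewark, Nagel and Powell.
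\end{abstract}

\maketitle

\section{Introduction}

Friedl, Kitayama, Lewark, Nagel and Powell \cite[Theorem~1.2]{FKLNP} proved that if a knot $K$ has nontrivial Alexander polynomial, then infinitely many knots share a given Seifert form with $K$, are ribbon concordant to $K$, and are pairwise not homotopy ribbon concordant. In this paper we show that the hypothesis on the Alexander polynomial is unnecessary, that the knots can be chosen hyperbolic, and that one can prescribe which of them are homotopy ribbon concordant to which.

All knots are oriented and lie in $S^3$. We write $X_K$ for the exterior of a knot $K$ and $\pi_K$ for its group. For a locally flat oriented annulus $C$ properly embedded in $S^3\times[0,1]$, the exterior $X_C$ and the group $\pi_C$ are defined likewise. Consider the following conditions on $C$ and two knots $J$, $K$:
\begin{enumerate}
\item $\partial C=-J\times\{0\}\cup K\times\{1\}$;
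\item the map $\iota_J\colon\pi_J\to\pi_C$ induced by inclusion is onto;
\item the map $\iota_K\colon\pi_K\to\pi_C$ induced by inclusion is one-to-one.
\end{enumerate}
The first says that $C$ is a concordance from $J$ to $K$. When all three hold, $C$ is a \emph{homotopy ribbon concordance}, and we write $J\gtop K$.

The model for this definition is Gordon's notion of a \emph{ribbon concordance} from $J$ to $K$, a smooth concordance on which the height function is Morse and has no local minima. Such a concordance satisfies (2) and (3) \cite[Lemma~3.1]{Go81}, and Agol \cite{Ag22} proved that ribbon concordance partially orders knots. The obstructions to ribbon concordance from knot Floer homology and Khovanov homology \cite{Z19,LZ19} belong to the smooth category. For $\gtop$ there are obstructions from the Alexander polynomial \cite{FP20}, the Blanchfield pairing and twisted Alexander polynomials \cite{FKLNP}. As is pointed out in \cite{FKLNP}, these use only (1) and (2), and by \cite[Theorem~11.7B]{FQ90} any two knots with trivial Alexander polynomial are joined by an annulus satisfying (1) and (2). So they cannot prove the following theorem when $\Delta_K=1$.

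\begin{restatable}{thm}{thmmain}\label{thm:main}
Let $K$ be a knot, and let $V$ be the Seifert form of a Seifert surface for $K$ of positive genus. Let $P$ be a countable partially ordered set in which each element has finitely many predecessors. Then there is a family $\{K_p\}_{p\in P}$ of knots with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Each $K_p$ is hyperbolic and has a Seifert form isomorphic to $V$.
\item Each $K_p$ is ribbon concordant to $K$.
\item For all $p,q\in P$,
\[
p\geq q\iff K_p\text{ is ribbon concordant to }K_q\iff K_p\gtop K_q.
\]
\item For all $p,q\in P$ there is a smooth concordance $C$ from $K_p$ to $K_q$ such that both $\pi_{K_p}\to\pi_C$ and $\pi_{K_q}\to\pi_C$ are onto.
\end{enumerate}
\end{restatable}

The assumption on the genus excludes only the disc bounded by the unknot. That case must be excluded, since no other knot has a Seifert form of rank zero. Taking $P$ to be an infinite set with no two elements comparable, we obtain \cite[Theorem~1.2]{FKLNP} for every knot. The theorem also applies to every finite partially ordered set. By (iv), whatever $\Delta_K$ is, no obstruction that ignores condition (3) can separate two of the knots $K_p$.

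Our obstruction concerns twisting. A \emph{twisting link} for a knot $K$ is an unlink $c_1\cup\dots\cup c_k$ in $X_K$, possibly empty, with $\lk(K,c_i)=0$ for all $i$. For $n\in\Z^k$, performing $-1/n_i$ surgery on each $c_i$ turns $K$ into a knot $K_n$ in $S^3$. The cores of the surgery solid tori determine elements $\gamma_i\in\pi_{K_n}$, up to conjugation and inversion, which we call the \emph{cores}. For a group element $g$ of order $d\in\{1,2,\dots,\infty\}$, put
\[
w(g)=1-\frac1{d^2}.
\]
Thus $w(g)=0$ if $g$ is trivial, $w(g)\geq 3/4$ otherwise, and $w(g)=1$ if $g$ has infinite order.

\begin{restatable}{thm}{thmtwist}\label{thm:twist}
Fix knots $J$ and $K$ with twisting links of $l$ and $k$ components respectively, and denote the cores by $\gamma'_j\in\pi_{J_m}$ and $\gamma_i\in\pi_{K_n}$. There is a constant $N$ such that, for all $m\in\Z^l$ and $n\in\Z^k$, every concordance $C$ from $J_m$ to $K_n$ with $\iota_{J_m}$ onto satisfies
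\[
\Bigl|\,\sum_{j=1}^l m_j\,w\bigl(\iota_{J_m}(\gamma'_j)\bigr)-\sum_{i=1}^k n_i\,w\bigl(\iota_{K_n}(\gamma_i)\bigr)\Bigr|\leq N.
\]
If $C$ is a homotopy ribbon concordance, then $w(\iota_{K_n}(\gamma_i))=1$ whenever $\gamma_i\neq1$ in $\pi_{K_n}$.
\end{restatable}

It follows that infinite antichains for $\gtop$ are very common.

\begin{cor}\label{cor:twist}
Let $K\cup c$ be a hyperbolic two-component link with $c$ unknotted and $\lk(K,c)=0$. Then each knot is homotopy ribbon concordant to $K_n$ for only finitely many $n$. Moreover, $K_{2^i}\ngtop K_{2^j}$ for all sufficiently large $i$ and $j$ with $i\neq j$.
\end{cor}

Here is an outline of the proofs. We study the Cheeger--Gromov $\rho$-invariant of $\partial X_C$ over the whole group $\pi_C$. Little is known about this group, and we have no reason to expect the invariant to vanish. However, condition (2) bounds it by the number of generators of $\pi_{J_m}$, which stays bounded in a twist family. On the other hand, we show that under $-1/n$ surgery the $\rho$-invariant over any group grows like $\frac n3w(\text{core})$, with an error independent of the group. This gives Theorem~\ref{thm:twist}.

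For Theorem~\ref{thm:main} we construct a twisting link that can be inserted repeatedly in the complement of a Seifert surface. Twisting along it turns a knot $L$ into a knot $L_n$ that is ribbon concordant to $L$. For $n$ large, Theorem~\ref{thm:twist} shows that a homotopy ribbon concordance from $L_n$ to a given knot must kill the cores, and the link is designed so that such a concordance yields one starting from $L$. This allows an induction over $P$.

Several ingredients come from earlier work. The idea of playing a large $\rho$-invariant against the universal bound of Cheeger and Gromov is due to Cochran and Teichner \cite{CT07}. That $\rho$-invariants detect torsion in a group goes back to Chang and Weinberger \cite{CW03}. Cha \cite{Cha16a,Cha16b} showed that $\rho$-invariants grow at most linearly in integral surgery coefficients, and that linear growth occurs. Hyperbolic knots concordant to a given knot and with the same Alexander invariants were constructed by Silver and Whitten \cite{SW05} and by Myers \cite{My19}, among others. Myers preserves the Seifert form by inserting tangles in the bands of a Seifert surface, and our proof of hyperbolicity follows his method.

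We leave two questions open. First, we do not know whether the finiteness assumption on $P$ is necessary. Baldwin and Sivek \cite[Question~1.1]{BS25}, refining a question of Gordon, ask whether each knot is ribbon concordant to only finitely many knots. This is known for fibered knots \cite{AR26,BHS26}. If it holds in general, then the partially ordered sets in Theorem~\ref{thm:main} are exactly those that embed in the ribbon concordance order. Corollary~\ref{cor:twist} is a partial result towards the topological version.

\begin{q}
Given a knot $J$, are there only finitely many knots $K$ with $J\gtop K$?
\end{q}

Second, it is asked in \cite{FKLNP} whether $\gtop$ is transitive. Our argument treats a single homotopy ribbon concordance and not a chain of them.

\begin{q}
Does Theorem~\ref{thm:main} remain true for the transitive closure of $\gtop$?
\end{q}

Section~\ref{sec:rho} reviews $\rho$-invariants and estimates them under Dehn surgery. Theorem~\ref{thm:twist} and Corollary~\ref{cor:twist} are proved in Section~\ref{sec:obstruction}. The twisting link is built in Section~\ref{sec:construction}, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

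\section{Cheeger--Gromov invariants}\label{sec:rho}

Manifolds are compact and oriented, and groups are countable. For background on $L^2$-invariants see \cite{Lu02} and \cite[Section~2.1]{Cha16a}.

\subsection{Basic properties}

Let $M$ be a closed $3$-manifold and let $\phi\colon\pi_1(M)\to G$ be a homomorphism. Cheeger and Gromov \cite{CG85} showed that the difference
\[
\rho(M,\phi)=\eta(M)-\eta^{(2)}(M,\phi)
\]
between the $\eta$-invariant of the signature operator on $M$ and the von Neumann $\eta$-invariant of the $G$-cover is independent of the Riemannian metric. It changes sign with the orientation, and for disconnected $M$ we sum over the components.

For a topological $4$-manifold $W$ with a homomorphism $\pi_1(W)\to G$, we write $\sigma(W)$ for the signature, $\sigma^{(2)}_G(W)$ for the $L^2$-signature, and $b_i^{(2)}$ for the $L^2$-Betti numbers over $G$. The latter are the dimensions of homology with coefficients in the von Neumann algebra $\mathcal NG$. We use three known results.

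\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $M=\partial W$ and $\phi$ extends over $W$, then $\rho(M,\phi)=\sigma^{(2)}_G(W)-\sigma(W)$ \cite{CW03,LS03}, \cite[Section~2.1]{Cha16a}.
\item\label{R2} Composing $\phi$ with an injective homomorphism does not change $\rho(M,\phi)$ \cite[Section~2.1]{Cha16a}.
\item\label{R3} For each $M$ there is a constant $N_M$ with $|\rho(M,\phi)|\leq N_M$ for all $G$ and all $\phi$ \cite{CG85}, \cite[Theorem~1.3]{Cha16a}.
\end{enumerate}

If $G$ is finite and $\widehat W$ is the $G$-cover, then $\sigma^{(2)}_G(W)=\sigma(\widehat W)/|G|$. For any $G$ and any union $M'$ of components of $\partial W$, possibly empty, the adjoint of the intersection form factors through $H_2(W,M';\mathcal NG)$. Hence
\begin{equation}\label{eq:sigbound}
|\sigma^{(2)}_G(W)|\leq b_2^{(2)}(W,M').
\end{equation}

\begin{lem}\label{lem:cover}
Let $M$ be connected, let $\phi\colon\pi_1(M)\to G$ be onto, and let $G_0$ be a normal subgroup of $G$ of finite index $k$. Let $\psi\colon\pi_1(M)\to G/G_0$ be the induced map, $\widehat M$ the corresponding cover, and $\widehat\phi\colon\pi_1(\widehat M)\to G_0$ the restriction of $\phi$. Then
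\[
\rho(M,\phi)=\rho(M,\psi)+\tfrac1k\,\rho(\widehat M,\widehat\phi).
\]
\end{lem}

\begin{proof}
The $G$-cover of $M$ is the $G_0$-cover of $\widehat M$. The von Neumann trace is an integral over a fundamental domain, and a fundamental domain for $G_0$ consists of $k$ fundamental domains for $G$. So $\eta^{(2)}(\widehat M,\widehat\phi)=k\,\eta^{(2)}(M,\phi)$, and for the same reason $\eta(\widehat M)=k\,\eta^{(2)}(M,\psi)$. Substitute these in the definition of $\rho$.
\end{proof}

\subsection{Circle bundles over the torus}

Let $W_n$ be the disc bundle over the torus with Euler number $n$, so that $\sigma(W_n)=\sgn n$, and let $E_n=\partial W_n$. The class $z\in\pi_1(E_n)$ of the fiber is central and has infinite order. Put $G_{n,d}=\pi_1(E_n)/\langle z^d\rangle$ for $1\leq d<\infty$, and $G_{n,\infty}=\pi_1(E_n)$. Then $z$ has order exactly $d$ in $G_{n,d}$. Let $\phi_{n,d}\colon\pi_1(E_n)\to G_{n,d}$ be the projection. Computations like the next one are classical for $\eta$-invariants, and we include a short derivation.

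\begin{prop}\label{prop:bundle}
For all $n\in\Z$ and $d\in\{1,2,\dots,\infty\}$,
\[
\rho(E_n,\phi_{n,d})=\frac n3\Bigl(1-\frac1{d^2}\Bigr)-\sgn n.
\]
\end{prop}

\begin{proof}
Put $g_d(n)=\rho(E_n,\phi_{n,d})+\sgn n$. The map $\phi_{n,1}$ to $\Z^2$ extends over $W_n$, and the $L^2$-Betti numbers of the torus vanish. So $g_1(n)=0$ by \ref{R1} and \eqref{eq:sigbound}.

A cyclic $k$-fold cover of the torus induces a cover $W_{kn}\to W_n$. By \ref{R1}, the corresponding map $\psi\colon\pi_1(E_n)\to\Z/k$ has $\rho(E_n,\psi)=\frac1k\sgn n-\sgn n$. This map factors through $G_{n,d}$, where its kernel is $G_{kn,d}$. Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:base}
g_d(kn)=k\,g_d(n)\qquad\text{for }k\geq1.
\end{equation}

Next let $k\geq2$ divide $d$, where every $k$ is considered to divide $\infty$. Taking $k$-th powers in the fibers gives a cyclic $k$-fold cover $W_n\to W_{kn}$ branched along the zero section. Let $\chi\colon\pi_1(E_{kn})\to\Z/k$ describe the cover $E_n\to E_{kn}$ on the boundary. Since $\Omega_3(B\Z/k)$ is finite, for some $s\geq1$ the union of $s$ copies of $(E_{kn},\chi)$ bounds a smooth $4$-manifold $W'$ over $\Z/k$. The closed manifold $X=sW_{kn}\cup-W'$ then has a cyclic $k$-fold cover $\widehat X$, branched along a surface of self-intersection $skn$. Hirzebruch's formula \cite{Hi69} reads
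\[
\sigma(\widehat X)=k\,\sigma(X)-\frac{k^2-1}{3k}\cdot skn.
\]
Novikov additivity and \ref{R1}, applied to $W'$, turn this into
\[
\rho(E_{kn},\chi)=\tfrac1k\sgn n-\sgn n+\frac{kn}3\Bigl(1-\frac1{k^2}\Bigr).
\]
The map $\chi$ factors through $G_{kn,d}$, where its kernel is $G_{n,d/k}$. By Lemma~\ref{lem:cover}, we get $g_d(kn)=\frac{kn}3(1-k^{-2})+\frac1k g_{d/k}(n)$. Together with \eqref{eq:base} this yields
\[
g_d(n)=\frac n3\Bigl(1-\frac1{k^2}\Bigr)+\frac1{k^2}\,g_{d/k}(n).
\]
For $2\leq d<\infty$, take $k=d$ and use $g_1(n)=0$. For $d=\infty$, take $k=2$ and solve for $g_\infty(n)$.
\end{proof}

\subsection{An estimate for Dehn surgery}

Let $M$ be a closed connected $3$-manifold, with $k$ disjoint orientation-preserving embeddings of $D^2\times S^1$. Let $a_i$ and $b_i$ be the curves $\partial D^2\times\{*\}$ and $\{*\}\times S^1$ on the $i$-th boundary torus $T_i$. For $n\in\Z^k$, form $M(n)$ by replacing the $i$-th copy of $D^2\times S^1$ with a solid torus $U_i$ whose meridian is $a_i-n_ib_i$. The core of $U_i$ is isotopic to $b_i$.

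\begin{prop}\label{prop:surgery}
There is a constant $N$, depending only on $M$ and the embeddings, such that for all $n\in\Z^k$, all groups $G$ and all $\phi\colon\pi_1(M(n))\to G$,
\[
\Bigl|\,\rho(M(n),\phi)-\frac13\sum_{i=1}^k n_i\,w(\phi(b_i))\Bigr|\leq N.
\]
\end{prop}

\begin{proof}
Let $\Sigma$ be a torus with one open disc removed. Form $M^+$ from $M$ by replacing each $D^2\times S^1$ with $\Sigma\times S^1$. This manifold depends on neither $n$ nor $\phi$.

Filling $\Sigma\times S^1$ with $U_i$ gives a circle bundle over the torus with fiber $b_i$, namely $-E_{n_i}$. To check the sign, note that the same filling of $D^2\times S^1$ is $-n_i$ surgery on the unknot.

Let $W$ be obtained from $M^+\times[0,1]$ by attaching $U_i\times[-1,1]$, for each $i$, along a bicollar $T_i\times[-1,1]$ of $T_i$ in $M^+\times\{1\}$. On the upper boundary this cuts $M^+$ along $T_i$ and fills both sides with $U_i$. Hence
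\[
\partial W=-M^+\sqcup M(n)\sqcup-E_{n_1}\sqcup\dots\sqcup-E_{n_k}.
\]
Up to homotopy, $W$ is built from $M^+$ by adding $k$ cells of dimension two and $k$ cells of dimension three. By \eqref{eq:sigbound}, its signature and all its $L^2$-signatures have absolute value at most $k$.

The space $W$ is also homotopy equivalent to the union of $M(n)$ and the $E_{n_i}$, glued along the solid tori $U_i$. Let $d_i$ be the order of $\phi(b_i)$. Form $G^+$ from $G$ by successively taking the free product with $G_{n_i,d_i}$, amalgamated by identifying $\phi(b_i)$ with the fiber class. These two elements have the same order, so $G$ and all the $G_{n_i,d_i}$ embed in $G^+$. By van Kampen's theorem, $\phi$ and the $\phi_{n_i,d_i}$ combine to a homomorphism $\pi_1(W)\to G^+$. Now \ref{R1}, \ref{R2} and \ref{R3} give
\[
\Bigl|\,\rho(M(n),\phi)-\sum_{i=1}^k\rho(E_{n_i},\phi_{n_i,d_i})\Bigr|\leq N_{M^+}+2k.
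\]
By Proposition~\ref{prop:bundle} we may take $N=N_{M^+}+3k$.
\end{proof}

\section{The obstruction for twist families}\label{sec:obstruction}

Let $C$ be a concordance from $J$ to $K$. It has a tubular neighborhood \cite[Section~9.3]{FQ90}, and $X_C$ is a compact topological $4$-manifold with the homology of a circle. Its boundary is $-X_J\cup X_K$, where meridian is glued to meridian and longitude to longitude.

\begin{lem}\label{lem:bound}
Suppose that $\iota_J$ is onto and that $\pi_J$ is generated by $s$ elements. Then the map $\phi\colon\pi_1(\partial X_C)\to\pi_C$ induced by inclusion satisfies $|\rho(\partial X_C,\phi)|\leq s$.
\end{lem}

\begin{proof}
We compute $L^2$-Betti numbers over $G=\pi_C$. Since $G$ is infinite and $\partial X_C$ is nonempty, $b_0^{(2)}(X_C)=b_4^{(2)}(X_C)=0$. Since $\phi$ is onto, the pair $(X_C,\partial X_C)$ is $1$-connected. So Poincar\'e duality gives
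\[
H_3(X_C;\mathcal NG)\cong H^1(X_C,\partial X_C;\mathcal NG)=0.
\]
The Euler characteristic of $X_C$ is zero, and therefore $b_2^{(2)}(X_C)=b_1^{(2)}(X_C)$. This is at most $s$, because $G$ is generated by $s$ elements. Finally $\sigma(X_C)=0$, so the lemma follows from \ref{R1} and \eqref{eq:sigbound}.
\end{proof}

We restate the obstruction before proving it.
\thmtwist*

\begin{proof}
Let $M=-X_J\cup X_K$, glued as above. It contains both twisting links, which we give their zero framings. As all linking numbers with $J$ and $K$ vanish, twisting does not change the longitudes of these knots. The twisting link of $J$ lies in the part of $M$ whose orientation is reversed. Hence $\partial X_C=M(-m,n)$ in the notation of Proposition~\ref{prop:surgery}. Let $N'$ be the constant of that proposition.

Let $s$ be the size of a generating set for the group of the link formed by $J$ and its twisting link. Every $\pi_{J_m}$ is a quotient of this group. So Lemma~\ref{lem:bound} and Proposition~\ref{prop:surgery} give the inequality with $N=3(N'+s)$.

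The last assertion holds because knot groups are torsion-free and $\iota_{K_n}$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
By Thurston's hyperbolic Dehn surgery theorem \cite{Th82}, for $|n|$ large the core is a closed geodesic in the complement of $K_n$, and so it is nontrivial in $\pi_{K_n}$. Apply Theorem~\ref{thm:twist} to a knot $J$ with the empty twisting link. It shows that $|n|$ is bounded if $J\gtop K_n$.

Now apply the theorem with $J=K$ and the curve $c$ on both sides. If $K_m\gtop K_n$ with $n$ large, then $|mw-n|\leq N$ for some $w\in\{0\}\cup[3/4,1]$. Let $m=2^i$ and $n=2^j$ with $i\neq j$. If $w=0$ or $j>i$, then $n-mw\geq n/2$. Otherwise $mw-n\geq m/4$. Both are impossible when $i$ and $j$ are large.
\end{proof}

\section{A twisting construction}\label{sec:construction}

Three-dimensional constructions are smooth, with corners rounded. The \emph{exterior} of a subcomplex of a $3$-manifold is the closure of the complement of a regular neighborhood.

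\subsection{Excellent manifolds}

A connected $3$-manifold with nonempty boundary is \emph{excellent} if it is irreducible, boundary-irreducible, anannular and atoroidal, and is not a ball. If its boundary consists of tori, then its interior has a complete hyperbolic metric of finite volume \cite{Th82}. We need two results of Myers.

\begin{thm}[{\cite[Theorem~1.1]{My93}}]\label{thm:myers}
Let $Y$ be a connected $3$-manifold with no sphere in its boundary. Any two distinct points of $\partial Y$ are joined by a properly embedded arc with excellent exterior.
\end{thm}

\begin{lem}[{\cite[Lemma~2.1]{My93}}]\label{lem:glue}
Let $Y$ be a connected $3$-manifold with nonempty boundary, and let $\Sigma\subset Y$ be a properly embedded two-sided surface. Suppose that each component of $\Sigma$ has negative Euler characteristic, and that no component of $\partial\Sigma$ bounds a disc in $\partial Y$. If each component of the manifold $Y'$ obtained by cutting $Y$ along $\Sigma$ is excellent, then $Y$ is excellent and each component of $Y'$ is $\pi_1$-injective in $Y$.
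\end{lem}

In place of the condition on $\partial\Sigma$, Myers assumes that the two copies of $\Sigma$ and the closure of their complement in $\partial Y'$ are incompressible in $Y'$. Under our condition, none of these subsurfaces has a disc component. So they are $\pi_1$-injective in $\partial Y'$, and hence in $Y'$. This verifies his assumption, and it also gives the last assertion of the lemma.

\subsection{A link in a cylinder}

Let $B=D^2\times[0,1]$. Choose disjoint line segments $I_1,I_2$ in the interior of $D^2$, and let $R=R_1\cup R_2$ be the union of the two \emph{strips} $R_j=I_j\times[0,1]$. Suppose that $B$ is embedded in $S^3$. We call a knot $L$ \emph{adapted to $B$} if it is given as the boundary of a Seifert surface $F$ with $F\cap B=R$ and $L\cap B=\partial(I_1\cup I_2)\times[0,1]$.

\begin{prop}\label{prop:link}
There is a two-component link $c\cup e$ in the interior of $B$, disjoint from $R$, with the following properties.
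\begin{enumerate}[label=\emph{(\roman*)}]
\item The curves $c$ and $e$ bound disjoint discs in the interior of $B$, each of which has zero algebraic intersection with the vertical core of each strip.
\item The exterior of $R\cup c\cup e$ in $B$ is excellent.
\item For each knot $L$ adapted to $B$, there is a ribbon concordance disjoint from $(c\cup e)\times[0,1]$ from $L$ to a knot $L'$, such that $L'$ is isotopic to $L$, and $c$ and $e$ bound disjoint discs in the complement of $L'$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $c$, $e$ and a pair of strips $R'$ isotopic to $R$ relative to $\partial B$, and we verify the three properties for $R'$. An ambient isotopy carrying $R'$ to $R$ then gives the proposition.

Choose disjoint discs $D_0$ and $D_c$ in the interior of $B\setminus R$, and let $c=\partial D_c$. Push a finger of the interior of $D_0$ across $c$. This gives a disc $D$, disjoint from $R$, that meets $c$ transversely in two points. Let $A\subset D\cap D_0$ be a collar of $\partial D=\partial D_0$.

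The exterior of $R\cup D\cup c$ in $B$ is connected, and its boundary consists of two surfaces of genus two. Theorem~\ref{thm:myers} provides an arc from a vertical side of $R_1$ to $\partial D$, otherwise disjoint from $R\cup D\cup c$, whose union with $R\cup D\cup c$ has excellent exterior. Make the arc transverse to $D_c$ and thicken it to a narrow band $\beta$. Then $R_1\cup\beta\cup D$ is an embedded disc, and
\begin{equation}\label{eq:excellent}
\text{the exterior of }R\cup\beta\cup D\cup c\text{ in }B\text{ is excellent.}
\end{equation}
The band is allowed to pass through $D_0$ and $D_c$. Let $D_e$ be a small disc that meets $\beta$ transversely in one cocore arc, lying in the interior of $D_e$, and that misses $R\cup D\cup D_0\cup D_c$. Let $e=\partial D_e$.

Consider the arc in $R_1\cup\beta\cup A$ that starts on the vertical side of $R_1$ opposite to $\beta$, crosses $R_1$, follows the core of $\beta$, and crosses $A$ to its inner boundary. We call a thin neighborhood of this arc the \emph{slit}. Removing the slit from $R_1\cup\beta\cup A$ leaves a strip $R_1'$. It runs up $R_1$, out along one side of $\beta$, around $A$, back along the other side of $\beta$, and on up $R_1$. Put $R'=R'_1\cup R_2$. Each of $R_1$ and $R_1'$ arises from the disc $R_1\cup\beta\cup D$ by deleting a subdisc that meets the boundary in a single arc and misses $\partial B$. So $R'$ is isotopic to $R$ relative to $\partial B$.

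(i) The discs $D_c$ and $D_e$ meet $R'$ only in $\beta$, which $R_1'$ traverses twice in opposite directions.

(ii) Let $Y'$ be the exterior of $R\cup\beta\cup A\cup c$. The disc $D$ meets $Y'$ in a pair of pants, whose boundary consists of a curve parallel to the core of $A$ and two meridians of $c$. These curves are nonseparating in $\partial Y'$. Cutting $Y'$ along this pair of pants gives the manifold in \eqref{eq:excellent}. So $Y'$ is excellent by Lemma~\ref{lem:glue}.

Let $Y$ be the exterior of $R'\cup c\cup e$. The disc $D_e$ meets $Y$ in a pair of pants, bounded by a longitude of $e$ and two meridians of $R_1'$. These curves are nonseparating in $\partial Y$. Cutting along this pair of pants gives the exterior of $R'\cup D_e\cup c$. Now both $R'\cup D_e$ and $R\cup\beta\cup A$ collapse onto $R'\cup(D_e\cap\beta)$, which is $R'$ with one arc added across the slit. The cut manifold is therefore homeomorphic to $Y'$, and $Y$ is excellent by Lemma~\ref{lem:glue}.

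(iii) Let $F$ be a Seifert surface with $F\cap B=R$, and let $F'$ be obtained from $F$ by replacing $R$ with $R'$. After the ambient isotopy, $\partial F'$ plays the role of $L$, and $\partial F$ that of $L'$. Filling in the slit is a band move from the knot $\partial F'$ to the two-component link $\partial(F\cup\beta\cup A)$. Deleting $\beta$ is a band move from this link to $\partial F\cup\partial A$. The two components of $\partial A$ bound disjoint discs near $D_0$, which miss $F\cup c\cup e$. The two band moves, followed by capping off with these discs, form a ribbon concordance from $\partial F'$ to $\partial F$ that avoids $(c\cup e)\times[0,1]$. Finally, $D_c$ and $D_e$ are disjoint from $\partial F$.
\end{proof}

Fix such a link $c\cup e$. Let $Y$ be the exterior of $R\cup c\cup e$ in $B$, and let $Y_n$ be the result of filling both boundary tori of $Y$ along the slope $-1/n$.

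\begin{lem}\label{lem:filling}
There is $n_0\geq1$ such that for all $n\geq n_0$, the manifold $Y_n$ is excellent and both cores are nontrivial in $\pi_1(Y_n)$.
\end{lem}

\begin{proof}
The double of $Y$ along its genus two boundary component is excellent by Lemma~\ref{lem:glue}, and so it is hyperbolic with four cusps. The double of $Y_n$ is a Dehn filling of this manifold. By the hyperbolic Dehn surgery theorem, for large $n$ it is a closed hyperbolic manifold in which the cores are geodesics. In particular the cores are nontrivial in $\pi_1(Y_n)$. An essential sphere, disc, annulus or torus in $Y_n$ would give rise to an essential sphere or torus in the double. So $Y_n$ is excellent.
\end{proof}

\subsection{Ribbon concordances and cancellation}

If $L$ is adapted to $B$, then $c\cup e$ is a twisting link for $L$ by Proposition~\ref{prop:link}(i). We abbreviate $L_{(n,n)}$ to $L_n$. The twisting is supported in the interior of $B$.

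\begin{prop}\label{prop:cancel}
Let $L=\partial F$ be adapted to $B$, and let $n\in\Z$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The image of $F$ under twisting is a Seifert surface for $L_n$ with the same Seifert form as $F$.
\item There is a ribbon concordance $C_n$ from $L_n$ to $L$ such that $\pi_L\to\pi_{C_n}$ is an isomorphism, and the kernel of $\pi_{L_n}\to\pi_{C_n}$ is normally generated by the two cores.
\item If $C$ is a homotopy ribbon concordance from $L_n$ to a knot $J$, and both cores are trivial in $\pi_C$, then $L\gtop J$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The surface $F$ is disjoint from $c\cup e$. By Proposition~\ref{prop:link}(i), every closed curve on $F$ has linking number zero with $c$ and with $e$. So twisting does not change the linking numbers that define the Seifert form.

(ii) Let $C_0$ be the ribbon concordance from $L$ to $L'$ given by Proposition~\ref{prop:link}(iii). Agol proved that the exterior of a ribbon concordance from a knot to itself is a relative $s$-cobordism \cite[Theorem~1.2]{Ag22}. Since $L'$ is isotopic to $L$, both maps $\pi_L\to\pi_{C_0}\leftarrow\pi_{L'}$ are isomorphisms.

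Perform $-1/n$ surgery on $c$ and $e$ in every level of $S^3\times[0,1]$. The result is again $S^3\times[0,1]$, with the same height function, and $C_0$ becomes a ribbon concordance $C_n$ starting from $L_n$. It ends at $L'$, because $c$ and $e$ bound disjoint discs missing $L'$.

Let $Z$ be the exterior of $C_0\cup\bigl((c\cup e)\times[0,1]\bigr)$. Let $a_c,a_e$ be meridians of $c,e$, and let $b_c,b_e$ be their longitudes. The longitudes are null-homotopic in the exterior of $L'\cup c\cup e$, and hence in $Z$. Thus
\[
\pi_{C_n}=\pi_1(Z)/\ncl{a_cb_c^{-n},\,a_eb_e^{-n}}=\pi_1(Z)/\ncl{a_c,\,a_e}=\pi_{C_0}.
\]
The same computation applies in the exterior of $L'\cup c\cup e$, compatibly with inclusion. So $\pi_{L'}\to\pi_{C_n}$ is an isomorphism, which is the first claim once $L'$ is identified with $L$.

The elements $b_c$ and $b_e$ are trivial in $\pi_{C_0}$, and therefore in $\pi_L$. In $\pi_{L_n}$ they represent the cores. Writing $\pi$ for the group of the link $L\cup c\cup e$, we obtain
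\[
\pi_{L_n}/\ncl{b_c,b_e}=\pi/\ncl{a_c,a_e,b_c,b_e}=\pi_L.
\]
The map from this quotient to $\pi_{C_n}=\pi_{C_0}$ is induced by $\pi\to\pi_1(Z)$, so it is the isomorphism $\pi_L\to\pi_{C_0}$. This proves the second claim.

(iii) Turn $C_n$ upside down and follow it by $C$. This gives a concordance $C'$ from $L$ to $J$. By van Kampen's theorem, $\pi_{C'}$ is the pushout of
\[
\pi_{C_n}\longleftarrow\pi_{L_n}\longrightarrow\pi_C.
\]
The left map is onto, and by (ii) its kernel is killed by the right map. So $\pi_C\to\pi_{C'}$ is an isomorphism, and $\pi_J$ injects into $\pi_{C'}$. Since the right map is onto, so is $\pi_{C_n}\to\pi_{C'}$. As $\pi_L\to\pi_{C_n}$ is an isomorphism, $\pi_L$ maps onto $\pi_{C'}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We restate the theorem and then prove it.
\thmmain*

\begin{proof}
Let $F$ be the given Seifert surface. As its genus is positive, it contains two disjoint properly embedded nonseparating arcs $\alpha_1$ and $\alpha_2$. By Theorem~\ref{thm:myers} there is an arc $\alpha$ from an endpoint of $\alpha_1$ to an endpoint of $\alpha_2$, otherwise disjoint from $F$, such that $F\cup\alpha$ has excellent exterior. Thicken the arc $\alpha_1\cup\alpha\cup\alpha_2$ first to a disc transverse to $F$, and then to a cylinder $B=D^2\times[0,1]$ with $F\cap B=R$. Then $K$ is adapted to $B$, and the exterior of $F\cup B$ is excellent.

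For $i\geq1$, let $B_i=D^2\times[1-2^{1-i},1-2^{-i}]\subset B$, and place a copy $c_i\cup e_i$ of $c\cup e$ in $B_i$ by rescaling. We will choose integers $n_i\geq n_0$, with $n_0$ as in Lemma~\ref{lem:filling}. For a finite set $S$ of positive integers, let $K(S)=\partial F(S)$ be obtained from $K=\partial F$ by $-1/n_i$ surgery on $c_i$ and $e_i$ for all $i\in S$. If $i\notin S$, then $K(S)$ is adapted to $B_i$, and
\[
K(S\cup\{i\})=K(S)_{n_i}.
\]

\medskip
\emph{Step 1: Seifert forms and concordances.}
By Proposition~\ref{prop:cancel}(i), each $F(S)$ has Seifert form $V$. By Proposition~\ref{prop:cancel}(ii), we can delete the elements of $S$ one at a time, and this gives a ribbon concordance from $K(S)$ to $K(T)$ whenever $T\subset S$.

Let $C_S$ be the resulting ribbon concordance from $K(S)$ to $K(\emptyset)=K$. In each of its stages, the group of the final knot maps isomorphically to the group of that stage. By van Kampen's theorem, $\pi_K\to\pi_{C_S}$ is an isomorphism. For any $S$ and $T$, follow $C_S$ by $C_T$ turned upside down. This is a smooth concordance from $K(S)$ to $K(T)$ whose group is identified with both $\pi_{C_S}$ and $\pi_{C_T}$. So the groups of both ends map onto it.

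\medskip
\emph{Step 2: Hyperbolicity.}
Let $S\neq\emptyset$. We apply Lemma~\ref{lem:glue} three times. In each case the boundary curves of the cutting surface are nonseparating in the boundary of the manifold being cut.

First, the exterior of $F(S)\cap B$ in $B$ is cut by horizontal pairs of pants into copies of the manifolds $Y_{n_i}$ for $i\in S$. So it is excellent by Lemma~\ref{lem:filling}.

Second, $\partial B$ meets the exterior of $F(S)$ in a four-holed sphere. Its boundary curves are the doubles of arcs parallel to $\alpha_1$ and $\alpha_2$, which is why we chose these arcs nonseparating. It cuts the exterior of $F(S)$ into the manifold just considered and the exterior of $F\cup B$. So the exterior of $F(S)$ is excellent.

Third, cutting $X_{K(S)}$ along $F(S)$ gives the exterior of $F(S)$, and $F(S)$ has negative Euler characteristic. So $X_{K(S)}$ is excellent, and $K(S)$ is hyperbolic.

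All the pieces are $\pi_1$-injective. By Lemma~\ref{lem:filling}, it follows that for $i\in S$ the cores coming from $c_i$ and $e_i$ are nontrivial in $\pi_{K(S)}$. This holds for every choice of the integers $n_i\geq n_0$.

\medskip
\emph{Step 3: The choice of the $n_i$.}
Suppose that $n_1,\dots,n_{k-1}$ have been chosen. We claim that for all sufficiently large $n_k$, the following hold for all $S,T\subset\{1,\dots,k-1\}$:
\begin{gather}
K(S)\ngtop K(T\cup\{k\}),\label{eq:A}\\
K(S\cup\{k\})\gtop K(T)\ \Longrightarrow\ K(S)\gtop K(T).\label{eq:B}
\end{gather}
There are finitely many pairs $(S,T)$, so it is enough to treat one.

For \eqref{eq:A}, apply Theorem~\ref{thm:twist} to $K(S)$ with the empty twisting link and to $K(T)$ with the twisting link $c_k\cup e_k$. The constant $N$ does not depend on $n_k$. By Step~2 both cores are nontrivial in the group of $K(T\cup\{k\})$. So a homotopy ribbon concordance from $K(S)$ to $K(T\cup\{k\})$ would force $2n_k\leq N$.

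For \eqref{eq:B}, apply the theorem to $K(S)$ with the twisting link $c_k\cup e_k$ and to $K(T)$ with the empty twisting link. Let $C$ be a homotopy ribbon concordance from $K(S\cup\{k\})$ to $K(T)$, and let $g,g'\in\pi_C$ be the images of the two cores. Then
\[
n_k\bigl(w(g)+w(g')\bigr)\leq N',
\]
where $N'$ depends on neither $n_k$ nor $C$. If $n_k>4N'/3$, then both $g$ and $g'$ are trivial. Proposition~\ref{prop:cancel}(iii) now gives $K(S)\gtop K(T)$.

This proves the claim, and we choose the $n_k$ inductively. It follows that for all finite sets $S$ and $T$ with $T\neq\emptyset$,
\begin{equation}\label{eq:max}
K(S)\gtop K(T)\ \Longrightarrow\ \max T\in S.
\end{equation}
Indeed, let $k=\max T$. By \eqref{eq:B} we can remove from $S$ the elements greater than $k$, starting with the largest, and keep the relation $K(S)\gtop K(T)$. Once $S\subset\{1,\dots,k\}$, it must contain $k$ by \eqref{eq:A}.

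\medskip
\emph{Step 4: The partially ordered set.}
Since $P$ is countable and each element has finitely many predecessors, $P$ is an increasing union of finite downward closed subsets. List the successive differences of these subsets one after another, each in an order compatible with that of $P$. This gives an enumeration $p_1,p_2,\dots$ of $P$, possibly finite, in which $p_i\leq p_j$ implies $i\leq j$. Put
\[
S(p)=\{i\mid p_i\leq p\}\qquad\text{and}\qquad K_p=K(S(p)).
\]
Each $S(p)$ is finite and nonempty, and $\max S(p_k)=k$.

Steps 1 and 2 give (i), (ii) and (iv). If $p\geq q$, then $S(q)\subset S(p)$, so $K_p$ is ribbon concordant to $K_q$ by Step~1. A ribbon concordance is a homotopy ribbon concordance. Finally, suppose that $K_p\gtop K_q$ with $q=p_k$. Then $k\in S(p)$ by \eqref{eq:max}, which means that $q\leq p$. This proves (iii).
\end{proof}

\begin{thebibliography}{FKLNP22}

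\bibitem[Ag22]{Ag22}
I.~Agol, \emph{Ribbon concordance of knots is a partial ordering}, Commun. Am. Math. Soc. \textbf{2} (2022), 374--379.

\bibitem[AR26]{AR26}
I.~Agol and Q.~Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[BHS26]{BHS26}
J.~A. Baldwin, J.~Hanselman and S.~Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.

\bibitem[BS25]{BS25}
J.~A. Baldwin and S.~Sivek, \emph{Ribbon concordance and fibered predecessors}, arXiv:2510.02214.

\bibitem[Cha16a]{Cha16a}
J.~C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. \textbf{69} (2016), 1154--1209.

\bibitem[Cha16b]{Cha16b}
J.~C. Cha, \emph{Complexity of surgery manifolds and Cheeger--Gromov invariants}, Int. Math. Res. Not. (2016), arXiv:1506.00758.

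\bibitem[CW03]{CW03}
S.~Chang and S.~Weinberger, \emph{On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. \textbf{7} (2003), 311--319.

\bibitem[CG85]{CG85}
J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CT07]{CT07}
T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[FKLNP22]{FKLNP}
S.~Friedl, T.~Kitayama, L.~Lewark, M.~Nagel and M.~Powell, \emph{Homotopy ribbon concordance, Blanchfield pairings, and twisted Alexander polynomials}, Canad. J. Math. \textbf{74} (2022), arXiv:2007.15289.

\bibitem[FP20]{FP20}
S.~Friedl and M.~Powell, \emph{Homotopy ribbon concordance and Alexander polynomials}, Arch. Math. \textbf{115} (2020), 717--725.

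\bibitem[Go81]{Go81}
C.~McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

\bibitem[Hi69]{Hi69}
F.~Hirzebruch, \emph{The signature of ramified coverings}, Global Analysis (Papers in Honor of K.~Kodaira), University of Tokyo Press, 1969, 253--265.

\bibitem[LZ19]{LZ19}
A.~S. Levine and I.~Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. \textbf{51} (2019), 1099--1103.

\bibitem[L\"u02]{Lu02}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[LS03]{LS03}
W.~L\"uck and T.~Schick, \emph{Various $L^2$-signatures and a topological $L^2$-signature theorem}, High-dimensional manifold topology, World Scientific, 2003, 362--399.

\bibitem[My93]{My93}
R.~Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

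\bibitem[My19]{My19}
R.~Myers, \emph{Concordance of Seifert surfaces}, Pacific J. Math. \textbf{298} (2019), arXiv:1701.00516.

\bibitem[SW05]{SW05}
D.~S. Silver and W.~Whitten, \emph{Hyperbolic covering knots}, Algebr. Geom. Topol. \textbf{5} (2005), 1451--1469.

\bibitem[Th82]{Th82}
W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem[Z19]{Z19}
I.~Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. \textbf{190} (2019), 931--947.

\end{thebibliography}

\end{document}
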